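\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\Sc{\mathcal{S}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Ic{\mathcal{I}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Cb{\mathbb{C}}

\begin{document}

\title{{\Large\bf Differential transcendence of the counting series\\ for reflected and singular walks in the quarter plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weighted walks in the quarter plane that take their steps in $\{(-1,1),(-1,0),(-1,-1),(0,-1),(1,-1)\}$ and are reflected on the axes. This family contains a walk whose generating function $Q(x,y;z)$ was shown to be nonholonomic by Adan, van Leeuwaarden and Raschel. We solve the family by the compensation approach and classify all specializations at $x,y\geq0$: apart from explicit algebraic cases, they satisfy no algebraic differential equation in the length variable $z$. We also prove that the series counting the classical singular walks by length is differentially transcendental, for all positive weights.
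\end{abstract}

\noindent{\it AMS Subject Classification}: 05A15, 12H05, 34M40

\section{Introduction}
\label{sec:intro}

Walks confined to the quarter plane $\Zb_+^2$ have become a standard test for methods of enumeration. For a given model, let $q_{i,j,k}$ be the number, or total weight, of the walks that go from $(0,0)$ to $(i,j)$ in $k$ steps, and put
\begin{equation}
q_{i,j}(z)=\sum_{k\geq0}q_{i,j,k}z^k,\qquad Q(x,y;z)=\sum_{i,j\geq0}q_{i,j}(z)x^iy^j.
\end{equation}
A function $f(z)$ is \emph{D-algebraic} if $z,f,f',f'',\ldots$ satisfy a nontrivial polynomial relation, and \emph{D-transcendental} otherwise. The D-algebraic series form a field, which contains the holonomic ones. Two questions arise for every model:
\begin{enumerate}
\item\label{Q1} Is the trivariate series $Q(x,y;z)$ holonomic, or at least D-algebraic?
\item\label{Q2} What is the nature of the univariate counting series, such as $Q(1,1;z)$ and $Q(0,0;z)$?
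\end{enumerate}
The second question is the finer one, since a D-transcendental trivariate series can have algebraic specializations.

Among the $79$ small-step models of Bousquet-M\'elou and Mishna \cite{BMM}, five are called \emph{singular}, and for these Question \ref{Q1} is settled. Dreyfus, Hardouin, Roques and Singer \cite{DHRS} proved D-transcendence in $x$ and $y$, and Bostan, Di Vizio and Raschel \cite{BDR} extended the range of values of $z$ for which this holds. D-transcendence of the trivariate series in $z$ is due to Dreyfus and Hardouin \cite{DH}, see also \cite{D}. Bonnet \cite{Bo} recently obtained the classification in $x$ and $y$ for interacting boundaries. On Question \ref{Q2}, Mishna and Rechnitzer \cite{MR} and Melczer and Mishna \cite{MM} showed that the five series counting walks by length are nonholonomic. To our knowledge it has remained open whether these series are D-algebraic; it is noted in \cite{BDR} that they are beyond the techniques used there.

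Adan, van Leeuwaarden and Raschel \cite{ALR} went outside the framework of \cite{BMM} by allowing different steps on the axes. With the compensation approach \cite{AWZ} they solved one such walk, and proved that its trivariate series is nonholonomic because it has infinitely many poles in $x$ and $y$. Question \ref{Q2} is not treated there.

In this paper we answer Question \ref{Q2} for two families of walks. Give a weight $p_s\geq0$ to each step $s$ in $\Sc=\{(-1,1),(-1,0),(-1,-1),(0,-1),(1,-1)\}$, and assume throughout that
\begin{equation}\label{hyp}
p_{-1,1}\,p_{1,-1}>0,\qquad \ell_0:=p_{-1,0}+p_{-1,-1}+p_{0,-1}>0.
\end{equation}
In the \emph{reflected walk}, the step $s=(s_1,s_2)$ leads from $(i,j)$ to $(\max(i+s_1,0),\max(j+s_2,0))$. At the origin this creates a loop of weight $\ell_0$, which we replace by a loop of arbitrary weight $\ell\geq0$. From now on $Q$ and $q_{i,j}$ refer to this walk. The model of \cite{ALR} is the case $p_{-1,1}=p_{-1,-1}=p_{1,-1}=1$, $p_{-1,0}=p_{0,-1}=\ell=0$. In the \emph{singular walk}, the steps are $-s$, with weights $p_s$, and steps leaving $\Zb_+^2$ are forbidden. We denote its generating function by $W(x,y;z)$. These are exactly the weighted singular models of \cite{DHRS}. Assumption \eqref{hyp} cannot be dropped: without it, the reflected walk stays on one axis or cannot come back to the origin, and $Q(0,0;z)$ is algebraic.

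We prove that for all weights and all $x,y\geq0$, the series $Q(x,y;z)$ is D-transcendental in $z$, unless $\ell=\ell_0$ and $1\in\{x,y\}$, in which case it is algebraic (Theorem \ref{thm:Q}). When $p_{-1,-1}>0$, every $q_{i,j}(z)$ is D-transcendental as well. Further, $W(x,y;z)$ is D-transcendental in $z$ for all $x,y\geq0$ that are not both zero (Theorem \ref{thm:W}). In particular this holds for $W(1,1;z)$ in each of the five singular models.

Our technique is to continue the compensation series to the value of $z$ where the kernel curve ceases to be a hyperbola. Near that point the series is exponentially close to two functions that are holomorphic on large sectors. Such a splitting is classical for Lambert series \cite{Wi,BC}. The difference of the two functions is a sum of infinitely many exponentials, and each of them would have to solve the linearization of any differential equation for the series. This last principle comes from \'Ecalle's theory of alien derivatives \cite{Ec}; see \cite{Bor} for a combinatorial version. We prove the form that we need from scratch.

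Section \ref{sec:comp} gives the explicit expressions. Section \ref{sec:asymp} contains the analysis near the critical point and the main results. In Section \ref{sec:disc} we extend the result to almost all boundary weights and say what remains open. Two technical proofs are deferred to Appendix \ref{app}.

\section{The compensation approach}
\label{sec:comp}

\subsection{Reduction to singular walks}

Put $\delta=\ell_0-\ell$, and let $R(x,y;z)$ be the series $Q(x,y;z)$ for $\delta=0$. Let $W_{i,j}(z)$ count by length the singular walks that start at $(i,j)$ and end anywhere.

\begin{lem}\label{lem:dual}
We have
\begin{equation}\label{dual}
Q(x,y;z)=\frac{R(x,y;z)}{1+\delta zR(0,0;z)},\qquad
R(x,y;z)=(1-x)(1-y)\sum_{i,j\geq0}W_{i,j}(z)x^iy^j.
\end{equation}
In particular $R(0,0;z)=W(1,1;z)$.
\end{lem}

\begin{proof}
A reflected walk is a sequence of first returns to the origin, followed by a walk that does not return. Changing the loop weight from $\ell_0$ to $\ell$ subtracts $\delta z$ from the series $1-1/R(0,0;z)$ of first returns, and changes nothing else. This gives the first identity.

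The second is Lindley's duality \cite{Li}. For $\delta=0$, the position after the steps $s^1,\ldots,s^k$ is the coordinatewise maximum of $s^{n+1}+\cdots+s^k$ over $0\leq n\leq k$. It is at most $(i,j)$ in both coordinates if and only if the walk from $(i,j)$ with steps $-s^k,\ldots,-s^1$ stays in $\Zb_+^2$.
\end{proof}

\subsection{Linear combinations of products}

Write $S(x,y)=\sum_sp_sx^{s_1}y^{s_2}$. We define $\sigma,\tau>0$, $a,b,c\geq0$ and the variable $t$ by
\begin{equation}
p_{1,-1}=\sigma^2,\quad p_{-1,1}=\tau^2,\quad p_{0,-1}=a\sigma,\quad p_{-1,0}=b\tau,\quad p_{-1,-1}=c,\quad t=\frac1{\sigma\tau z},
\end{equation}
and we introduce the kernel
\begin{equation}
K(x,y)=x^2+y^2-txy+ax+by+c.
\end{equation}
Then $K(\sigma x,\tau y)=xy(S(x,y)-1/z)$. Hence, for every point $P=(x,y)$ of the conic $K=0$ with $xy\neq0$, the product $e_{i,j}(P)=(\sigma/x)^{i+1}(\tau/y)^{j+1}$ satisfies
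\begin{equation}\label{inner}
e_{i,j}=z\sum_{s\in\Sc}p_s\,e_{i-s_1,j-s_2}.
\end{equation}

We start from $x_0=\sigma$ and from the root
\begin{equation}\label{y1}
y_1=\tfrac12\Big(t\sigma-b+\sqrt{(t\sigma-b)^2-4(\sigma^2+a\sigma+c)}\Big)\sim\sigma t\qquad(t\to\infty)
\end{equation}
of $K(\sigma,\cdot)$. Passing alternately to the other root in $x$ and in $y$ gives
\begin{equation}\label{rec}
x_{n+1}=ty_n-a-x_{n-1},\qquad y_{n+1}=tx_n-b-y_{n-1},
\end{equation}
and the points $P_0=(x_0,y_1)$, $P_1=(x_2,y_1)$, $P_2=(x_2,y_3),\ldots$ of the conic. Symmetrically, we start from $y'_0=\tau$ and the root $x'_1\sim\tau t$ of $K(\cdot,\tau)$, and obtain $P'_0=(x'_1,y'_0)$, $P'_1=(x'_1,y'_2),\ldots$. A coordinate of index $n$ has order exactly $t^n$, so its inverse is a power series in $z$ of valuation $n$.

\subsection{The generating functions}

For $P=(\xi,\eta)$ put $e(P)=1/((\xi-x)(\eta-y))$, and define
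\begin{equation}\label{Sigma}
\Sigma_1(x,y)=\sum_{n\geq0}(-1)^ne(P_n),\qquad \Sigma_2(x,y)=\sum_{n\geq0}(-1)^ne(P'_n),\qquad \Sigma=\Sigma_1+\Sigma_2.
\end{equation}

\begin{prop}\label{prop:explicit}
As formal power series in $z$,
\begin{equation}\label{explicit}
R(x,y;z)=\frac{1-\sigma\tau(1-x)(1-y)\,\Sigma(\sigma x,\tau y)}{1-zS(1,1)},\qquad
W(1,0;z)=\frac{\sigma}{\tau z}\,\Sigma_1(0,0).
\end{equation}
In particular,
\begin{equation}\label{R1}
R(1,y;z)=\frac{y_1-\tau}{(1-zS(1,1))(y_1-\tau y)}
\end{equation}
is algebraic, and so is $R(x,1;z)$.
\end{prop}

\begin{proof}
The series $U_{i,j}=\sum_n(-1)^ne_{i,j}(P_n)$ and $V_{i,j}=\sum_n(-1)^ne_{i,j}(P'_n)$ satisfy \eqref{inner} for $i,j\geq0$. On the boundary their terms cancel in pairs, and for $i,j\geq1$ we find
\[
U_{i,-1}=V_{-1,j}=1,\qquad U_{-1,j}=V_{i,-1}=0.
\]
These are the only points outside $\Zb_+^2$ that a singular step can reach. Thus $(1-U_{i,j}-V_{i,j})/(1-zS(1,1))$ vanishes at these points and satisfies the first-step recursion $W_{i,j}=1+z\sum_sp_sW_{i-s_1,j-s_2}$. This recursion has a unique power series solution, so the expression equals $W_{i,j}$. Summing over $i,j$ and using \eqref{dual} gives the formula for $R$.

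By the same uniqueness, $U_{0,0}$ counts the walks from the origin that leave $\Zb_+^2$ for the first time at their last step, and do so through the horizontal axis. Hence $U_{0,0}=z\tau^2W(1,0;z)$, which is the second formula. Finally, at $x=1$ only the term $P_0$ survives multiplication by $1-x$, and this gives \eqref{R1}.
\end{proof}

\begin{rem}
For the walk of \cite{ALR}, Lemma \ref{lem:dual} and Proposition \ref{prop:explicit} recover the solution found there. They also show that $Q(0,0;z)=W/(1+zW)$, where $W=1+z+3z^2+7z^3+21z^4+\cdots$ counts the walks of \cite{MR} with steps $(-1,1),(1,1),(1,-1)$. For singular walks, series like \eqref{Sigma} appear in \cite{MR,MM,HRT}.
\end{rem}

\section{Asymptotic analysis}
\label{sec:asymp}

We put $t=2\cosh h$ and study the series \eqref{Sigma} as $h\to0$. Let $\Mc$ be the field of germs of meromorphic functions at $h=0$. Subsection \ref{sub:crit} gives a necessary condition for certain functions of $h$ to satisfy an algebraic differential equation over $\Mc$. In Subsection \ref{sub:cont} we show that our series are of this type, and in Subsection \ref{sub:nonv} that the condition fails.

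\subsection{A criterion for differential transcendence}
\label{sub:crit}

Fix $\omega\in\{\pi i,2\pi i\}$ and put $E=e^{i\pi\omega/h}$, which is exponentially small as $h\downarrow0$. We call a function of small $h>0$ \emph{admissible} if it is given in the form
\begin{equation}\label{adm}
f(h)=\mu(h)+\nu(h)\sum_{n\in\Zb}\sum_{k\geq k_0}\phi_n(2k-n\omega/h;h),\qquad \mu,\nu\in\Mc,
\end{equation}
where, for some $M<2k_0$ and $h_0>0$, the following holds. The function $\phi_n(u;h)$ depends on $n$ only through its parity, is rational in $u$, is holomorphic in $(u,h)$ for $|u|\geq M$ and $|h|<h_0$, and is $O(|u|^{-3})$ uniformly in $h$. The \emph{Stokes coefficients} of $f$ are
\begin{equation}
s_m(f)=\frac{\nu(h)}{2\pi i}\oint_{|w|=M}\phi_1(w;h)\cos(\pi mw)\,dw\in\Mc,\qquad m=1,3,5,\ldots
\end{equation}

Let $\Omega_\pm$ be the sector $|\arg h\mp\pi/2|<3\pi/4$. Both sectors contain the positive axis. Let $\Ac_\pm$ be the ring of functions that are holomorphic on $\Omega_\pm$ near $0$ and bounded by a power of $1/|h|$ on each closed subsector. These rings contain $\Mc$, have no zero divisors, and are closed under differentiation. Below, $d$ denotes an integer that may change from line to line.

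\begin{lem}\label{lem:PL}
Let $F_0,\ldots,F_n$ lie all in $\Ac_+$ or all in $\Ac_-$. If $\sum_{N=0}^nF_NE^N=O(h^{-d}E^{n+1})$ as $h\downarrow0$, then $F_0=\cdots=F_n=0$.
\end{lem}

This is a consequence of the Phragm\'en--Lindel\"of principle; the proof is in Appendix \ref{app}.

\begin{lem}\label{lem:split}
For every admissible $f$ there are $f_\pm\in\Ac_\pm$ and $J_N(f)\in\Mc$ such that, as $h\downarrow0$ and for every $n$,
\begin{equation}\label{split}
f-f_\pm=O(h^{-d}E),\qquad f_--f_+=\sum_{N=1}^nJ_N(f)E^N+O(h^{-d}E^{n+1}).
\end{equation}
These estimates may be differentiated. For odd $N$ we have $J_N(f)=2\pi i\sum_{m\mid N}s_m(f)$.
\end{lem}

\begin{proof}
We may take $\mu=0$ and $\nu=1$. Put
\[
\Xi_n(\zeta)=\sum_{k\geq k_0}\phi_n(\zeta+2k),\qquad \Xi^*_n(\zeta)=-\sum_{k<k_0}\phi_n(\zeta+2k),\qquad \zeta_n=n\omega/h.
\]
For large $\zeta$ with $|\arg\zeta|\leq3\pi/4$, both $\Xi_n(\zeta)$ and $\Xi_n^*(-\zeta)$ are holomorphic and $O(|\zeta|^{-2})$. Also, $\Xi_0(0)$ is holomorphic at $h=0$. We have $f=\Xi_0(0)+\sum_{n\geq1}[\Xi_n(\zeta_n)+\Xi_n(-\zeta_n)]$, and we define
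\[
f_+=\Xi_0(0)+\sum_{n\geq1}[\Xi_n(\zeta_n)+\Xi^*_n(-\zeta_n)],\qquad
f_-=\Xi_0(0)+\sum_{n\geq1}[\Xi^*_n(\zeta_n)+\Xi_n(-\zeta_n)].
\]
On $\Omega_\pm$ the $n$th term of $f_\pm$ is $O(|h|^2/n^2)$, so $f_\pm\in\Ac_\pm$.

The difference $\Pi_n=\Xi_n-\Xi_n^*$ is the sum of $\phi_n(\zeta+2k)$ over all $k\in\Zb$. By Cauchy's formula and $\oint\phi_n=0$, for $\pm\operatorname{Im}\zeta>M$,
\[
\Pi_n(\zeta)=\frac1{2\pi i}\oint\phi_n(w)\,\frac\pi2\cot\frac{\pi(\zeta-w)}2\,dw
=\mp\frac12\sum_{m\geq1}e^{\pm i\pi m\zeta}\oint\phi_n(w)e^{\mp i\pi mw}\,dw.
\]
Now $f-f_\pm=\sum_{n\geq1}\Pi_n(\mp\zeta_n)$ and $e^{i\pi m\zeta_n}=E^{mn}$. Therefore
\[
f_--f_+=\sum_{m,n\geq1}E^{mn}\oint\phi_n(w)\cos(\pi mw)\,dw.
\]
All these integrals are holomorphic in $h$ and $O(e^{\pi mM})$. Hence the series converge, and \eqref{split} holds, on a sector around the positive axis, which permits differentiation. If $mn$ is odd, then $\phi_n=\phi_1$.
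\end{proof}

\begin{prop}\label{prop:crit}
Let $f$ and $g$ be admissible, with $g=1$ or $s_1(g)\neq0$. If $f/g$ satisfies a nontrivial algebraic differential equation over $\Mc$, then there is $\theta\in\Mc$ such that $s_m(f)=\theta s_m(g)$ for all odd $m$.
\end{prop}

\begin{proof}
\emph{Step 1: linearization.} Write $\mathbf f=(f,g)$, $\mathbf f_\pm=(f_\pm,g_\pm)$, $\mathbf J_N=(J_N(f),J_N(g))$, and $\mathbf J=\sum_{N\geq1}\mathbf J_NE^N$. Let $\Ic$ be the ideal of differential polynomials $P(\mathbf Y)$ over $\Mc$, in two unknowns, such that $P(\mathbf f_+)=0$. For any $P$, the values $P(\mathbf f)$, $P(\mathbf f_+)$ and $P(\mathbf f_-)$ differ by $O(h^{-d}E)$. By Lemma \ref{lem:PL}, $P(\mathbf f)=0$ implies $P\in\Ic$, and $P\in\Ic$ implies $P(\mathbf f_-)=0$.

Since $E'/E\in\Mc$, we can expand formally $P(\mathbf Y+\mathbf J)=\sum_{N\geq0}P_N(\mathbf Y)E^N$, where the $P_N$ are differential polynomials over $\Mc$. For $P\in\Ic$ and every $n$,
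\[
0=P(\mathbf f_-)=\sum_{N=0}^nP_N(\mathbf f_+)E^N+O(h^{-d}E^{n+1}),
\]
so all $P_N$ lie in $\Ic$, again by Lemma \ref{lem:PL}. The substitution $\mathbf Y\mapsto\mathbf Y+\mathbf J$ therefore maps $\Ic[[E]]$ into itself. Iterating it, we get $P(\mathbf f_++j\mathbf J)=0$ in $\Ac_+[[E]]$ for $j=1,2,\ldots$. Each coefficient of this series is a polynomial in $j$, so its linear term vanishes. If $dP$ denotes the linearization of $P$ at $\mathbf f_+$, this says that
\begin{equation}\label{lin}
dP(\mathbf J_NE^N)=0\qquad\text{for all }P\in\Ic\text{ and }N\geq1.
\end{equation}

\emph{Step 2: only finitely many exponentials can occur.} We have $g_+\neq0$. This is clear if $g=1$; otherwise $g_+=0$ would give $g_-=0$ and $J_1(g)=0$ by Lemma \ref{lem:PL}. Clearing denominators in the equation for $f/g$ gives an element of $\Ic$, so $\vartheta=f_+/g_+$ satisfies the same equation. Among the nonzero differential polynomials over $\Mc$ that vanish at $\vartheta$, choose one, $H$, of minimal total degree. Its nonzero partial derivatives do not vanish at $\vartheta$, so its linearization $L$ at $\vartheta$ is a nonzero linear differential operator. Applying \eqref{lin} to $P=Y_2^dH(Y_1/Y_2)$ yields
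\[
L(\eta_N)=0,\qquad \eta_N=E^N\,\frac{J_N(f)g_+-J_N(g)f_+}{g_+^2}.
\]
By Lemma \ref{lem:PL}, the nonzero $\eta_N$ are linearly independent over $\Cb$. The kernel of $L$ has finite dimension, so $\eta_N=0$ for all $N>N_0$, say. If $J_N(g)\neq0$ for some $N>N_0$, then $\vartheta\in\Mc$ and we take $\theta=\vartheta$. If not, we take $\theta=0$. In both cases $J_N(f)=\theta J_N(g)$ for all $N>N_0$.

\emph{Step 3: M\"obius inversion.} Fix a small $h>0$ and put $r_m=s_m(f)-\theta s_m(g)$. Then $\sum_{m\mid N}r_m=0$ for odd $N>N_0$. Let $p>N_0$ be an odd prime and let $k$ be odd. Every divisor $N$ of $p^2k$ with $p^2k/N$ squarefree is a multiple of $p$, so M\"obius inversion gives $r_{p^2k}=0$. On the other hand, by the residue theorem, $r_m=\sum_jA_j(m)\lambda_j^m$ for odd $m$, with finitely many polynomials $A_j$ and distinct nonzero numbers $\lambda_j^2$. If $p$ is large, the numbers $\lambda_j^{2p^2}$ are still distinct. Then $r_{p^2k}=0$ for all odd $k$ forces every $A_j$ to vanish.
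\end{proof}

\subsection{Continuation of the solutions}
\label{sub:cont}

Put
\[
D=c(t^2-4)+a^2+b^2+tab,\qquad x_*=\frac{2a+tb}{t^2-4},\qquad y_*=\frac{2b+ta}{t^2-4}.
\]
Then $K(x_*+\xi,y_*+\eta)=\xi^2+\eta^2-t\xi\eta+D/(t^2-4)$. At $t=2$ the conic is a parabola if $a+b>0$, and a pair of parallel lines if $a=b=0$. We parametrize it near $t=2$ accordingly.

\medskip
\noindent\emph{Case I: $a+b>0$.} Take $\omega=2\pi i$, let $\sqrt D$ be the root equal to $a+b$ at $h=0$, and set
\begin{equation}\label{parI}
X(u)=x_*-\frac{2\sqrt D}{t^2-4}\cosh hu,\qquad Y(u)=y_*-\frac{2\sqrt D}{t^2-4}\cosh hu.
\end{equation}
These functions are holomorphic at $h=0$, where
\begin{equation}\label{parI0}
X(u)=\frac{b^2-4c-(a+b)^2u^2}{4(a+b)},\qquad Y(u)=\frac{a^2-4c-(a+b)^2u^2}{4(a+b)}.
\end{equation}
For $x\in\Cb$, the equation $X(u)=x$ defines $u^2$ as a holomorphic function of $h$ near $0$. This function is even in $h$, so it has a holomorphic square root $u(x)$. The solutions of $X(u)=x$ are the points $\pm u(x)+n\omega/h$, $n\in\Zb$. In the same way we define $v(y)$ by $Y(v)=y$. Substituting \eqref{parI} in $K$ gives
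\begin{equation}\label{Kfact}
K(X(u),Y(v))=D\,\kappa(u+v)\,\kappa(u-v),\qquad \kappa(w)=\frac{\cosh hw-\cosh h}{2\sinh^2h},
\end{equation}
and $\kappa(w)=(w^2-1)/4$ at $h=0$.

\medskip
\noindent\emph{Case II: $a=b=0$.} Here $c>0$. Take $\omega=\pi i$ and set
\[
X(u)=Y(u)=i\sqrt c\,\frac{\sinh hu}{\sinh h},\qquad u(x)=v(x)=-\frac ih\arcsin\frac{x\sinh h}{\sqrt c}.
\]
These are holomorphic at $h=0$, where $u(x)=-ix/\sqrt c$. The solutions of $X(u)=x$ are the points $(-1)^nu(x)+n\omega/h$.

\medskip
In both cases one checks directly that the roots of $K(X(u),\cdot)$ are $Y(u\pm1)$, that the roots of $K(\cdot,Y(u))$ are $X(u\pm1)$, and that
\[
Y(u+1)-Y(u-1)=\frac{2\sinh h}h\,X'(u),\qquad X(u+\omega/h)=X(-u).
\]
Hence the function
\begin{equation}\label{Phi}
\Phi(u)=\frac1{X(u)-x}\Big(\frac1{Y(u-1)-y}-\frac1{Y(u+1)-y}\Big)=\frac{2\sinh h}h\,\frac{X'(u)}{(X(u)-x)K(X(u),y)}
\end{equation}
satisfies $\Phi(u+\omega/h)=-\Phi(-u)$. For odd $m$ we define
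\begin{equation}
G_m(x,y)=\frac{A_m(x)+B_m(y)}{K(x,y)}
\end{equation}
and a constant $\Lambda_m\in\Mc$ as follows:
\begin{align*}
&\text{Case I:}&&A_m(x)=\cos\pi mu(x),\quad B_m(y)=\cos\pi mv(y),\quad \Lambda_m=2(A_m(\sigma)+B_m(\tau));\\
&\text{Case II:}&&A_m(x)=B_m(x)=\cos\pi m(u(x)+u(\sigma))+\cos\pi m(u(x)+u(\tau)),\quad\Lambda_m=1.
\end{align*}
The next proof shows that $G_m$ extends holomorphically across $K=0$.

\begin{prop}\label{prop:cont}
Let $x,y\geq0$, with $x\neq\sigma$ and $y\neq\tau$. The series $\Sigma(x,y)$ converges for small $z$ and continues meromorphically to an admissible function of $h$, with
\begin{equation}\label{sm}
s_m(\Sigma(x,y))=-\frac{2\sinh h}h\,\Lambda_mG_m(x,y).
\end{equation}
The same holds for the Taylor coefficients of $\Sigma$ at $x=y=0$, with the corresponding Taylor coefficients of $G_m$. The series $\Sigma_1(0,0)$ also continues to an admissible function, and its first Stokes coefficient is a nonzero multiple of $\cos(\pi u(\sigma))G_1(0,0)$ in Case I and of $\cos(\pi u(\sigma))$ in Case II.
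\end{prop}

\begin{proof}
\emph{Continuation.} By \eqref{rec}, the quantities $x_n-x_*$ ($n$ even) and $y_n-y_*$ ($n$ odd) equal $\lambda_+e^{nh}+\lambda_-e^{-nh}$, and $K(P_0)=0$ gives $\lambda_+\lambda_-=D/(t^2-4)^2$. As $t\to\infty$ we have $\lambda_+\to\sigma$, while $\lambda_-$, $x_*$, $y_*$ stay bounded. So $\Sigma_1$ converges uniformly near $z=0$.

Now follow a path from a large real $t$ to a real $t$ slightly above $2$, through the upper half-plane, avoiding the zeros of $D$. The branch points of $y_1$ are real, and along the path $\operatorname{Re}h>0$ and $\lambda_+\neq0$. Thus $\Sigma_1$ is a locally uniformly convergent series of meromorphic functions along the path. The same applies to $\Sigma_2$.

At the end of the path, $y_1$ is one of $Y(u(\sigma)\pm1)$. In Case I the function $Y$ is even, so $y_1=Y(u_0+1)$ with $u_0=\pm u(\sigma)$. In Case II, \eqref{y1} shows that $y_1\to\sigma+i\sqrt c$ as $h\to0$, so $y_1=Y(u_0+1)$ with $u_0=u(\sigma)$. Likewise $x'_1=X(v_0+1)$, with $v_0=\pm v(\tau)$ in Case I and $v_0=u(\tau)$ in Case II. By \eqref{rec}, all further coordinates are the values of $X$ and $Y$ at $u_0+n$ and $v_0+n$. Grouping the terms of \eqref{Sigma} in pairs gives
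\begin{equation}\label{pairs}
\Sigma_1=e(P_0)-\sum_{k\geq0}\Phi(2k+u_0+2),\qquad\Sigma_2=\sum_{k\geq0}\Phi(2k+v_0+1).
\end{equation}
Each individual term belongs to $\Mc$.

\emph{Admissibility.} Choose $M'$ so large that, for small $h$, all poles of $\Phi$ are within distance $M'-1$ of $(\omega/h)\Zb$. Let
\[
\psi(u)=\frac1{2\pi i}\oint_{|w|=M'}\frac{\Phi(w)}{u-w}\,dw\qquad(|u|>M')
\]
be the sum of the principal parts of $\Phi$ in $|u|<M'$. It is rational in $u$ and holomorphic at $h=0$. By \eqref{Phi}, $\oint\Phi(w)\,dw$ is a multiple of the sum of all residues of $1/((X-x)K(X,y))$ as a function of $X$, which is zero. Hence $\psi(u)=O(u^{-2})$.

Put $\varphi(u)=\Phi(u+v_0+1)-\Phi(u+u_0+2)$. Since $\Phi(u+\omega/h)=-\Phi(-u)$, the principal parts of $\varphi(u+n\omega/h)$ near $u=0$ add up to
\[
\phi_n(u)=\begin{cases}\psi(u+v_0+1)-\psi(u+u_0+2),&n\text{ even},\\ \psi(-u-u_0-2)-\psi(-u-v_0-1),&n\text{ odd}.\end{cases}
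\]
Both expressions are $O(u^{-3})$. For small $h>0$, the function $\varphi(u)-\sum_n\phi_n(u-n\omega/h)$ is entire, has period $2\omega/h$, and tends to $0$ as $\operatorname{Re}u\to\pm\infty$. It is therefore zero. By \eqref{pairs}, $\Sigma$ has the form \eqref{adm}, the terms with $k<k_0$ being absorbed in $\mu$. The function $\psi$ is holomorphic in $(x,y)$, so the same argument applies to the Taylor coefficients. For $x=y=0$ the function $\Phi$ is odd, so $\psi$ itself is $O(u^{-3})$, and the argument applies to $\Sigma_1(0,0)$ alone.

\emph{Stokes coefficients.} Let
\[
I_m(r)=\frac1{2\pi i}\oint_{|u|=M'}\Phi(u)\cos\pi m(u+r)\,du.
\]
A change of variable in the definition of $s_m$ gives, for odd $m$,
\[
s_m(\Sigma)=-I_m(u_0)-I_m(v_0),\qquad s_m(\Sigma_1(0,0))=-I_m(u_0).
\]
Take $(x,y)$ generic, and omit the factor $2\sinh h/h$ in \eqref{Phi}. The residue of $\Phi$ at $u(x)$ is then $1/K(x,y)$. The residues at $v(y)\pm1$ add up to $-1/K(x,y)$, and at both of these points the cosine equals $-\cos\pi m(v(y)+r)$. In Case II there are no other poles in the disc, so
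\[
I_m(r)=\frac{2\sinh h}h\cdot\frac{\cos\pi m(u(x)+r)+\cos\pi m(v(y)+r)}{K(x,y)}.
\]
In Case I we must add the same expression with $-u(x)$ and $-v(y)$, which gives
\[
I_m(r)=\frac{2\sinh h}h\cdot2\cos(\pi mr)\,G_m(x,y).
\]
Since $I_m(r)$ is holomorphic in $(x,y)$, these formulas extend to all $(x,y)$, and the proposition follows.
\end{proof}

\subsection{Nonvanishing of the Stokes coefficients}
\label{sub:nonv}

We say that a sequence in $\Mc$, indexed by the odd integers $m\geq1$, is \emph{proportional} to another if it is obtained from it by multiplication by one element of $\Mc$, possibly zero.

\begin{lem}\label{lem:nonv}
The elements $\Lambda_m$, $\cos\pi u(\sigma)$ and $G_1(0,0)$ of $\Mc$ are nonzero. If $x,y\geq0$ and $(x,y)\neq(0,0)$, then $G_m(x,y)$ is not proportional to $G_m(0,0)$.
\end{lem}

\begin{proof}
In Case II we evaluate at $h=0$. There $\cos\pi u(\sigma)=\cosh(\pi\sigma/\sqrt c)$ and
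\[
G_m(x,y)=\frac1{(x-y)^2+c}\sum_{r=\sigma,\tau}\ \sum_{w=x,y}\cosh\frac{\pi m(r+w)}{\sqrt c}>0.
\]
Moreover $G_m(x,y)/G_m(0,0)\to\infty$ as $m\to\infty$. This proves all the claims.

In Case I, \eqref{Kfact} gives
\begin{equation}\label{Gfact}
G_m(0,0)=\frac2D\,T_m(u(0)+v(0))\,T_m(u(0)-v(0)),\qquad T_m(w)=\frac{\cos(\pi mw/2)}{\kappa(w)}.
\end{equation}
At $h=0$, \eqref{parI0} shows that $|\operatorname{Re}u(0)|\leq b/(a+b)$ and $|\operatorname{Re}v(0)|\leq a/(a+b)$. The function $T_1(w)=4\cos(\pi w/2)/(w^2-1)$ has no zero with $|\operatorname{Re}w|<3$. Hence $G_1(0,0)\neq0$.

For the other claims we let $h$ increase along the real axis, where $D>0$. By \eqref{parI},
\[
\cosh hu(x)=\frac{2a+tb-(t^2-4)x}{2\sqrt D},\qquad \cosh hv(y)=\frac{2b+ta-(t^2-4)y}{2\sqrt D}.
\]
As long as the first expression exceeds $-1$, the function $u(x)^2$ continues analytically. The number $u(x)$ is real when the expression is at least $1$. Otherwise it is purely imaginary, and $h|u(x)|$ is the arccosine of the expression. The same holds for $v(y)$.

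For $x=y=0$ both expressions are always positive, so $u(0)$ and $v(0)$ have imaginary parts less than $\pi/(2h)$ in modulus. The only zeros of $\kappa$ with $|\operatorname{Im}w|<\pi/h$ are $\pm1$, and they cancel in $T_m$. Thus \eqref{Gfact} continues analytically to all $h>0$, and for fixed $h$,
\begin{equation}\label{small}
G_m(0,0)=O\big(m^2e^{\pi^2m/(2h)}\big)\qquad(m\to\infty).
\end{equation}

If $(x,y)\neq(0,0)$, at least one of the two expressions tends to $-\infty$ as $h\to\infty$. Let $h_1$ be the first value at which one of them equals $-1$. For $h$ slightly below $h_1$, the smaller one is $\cos\beta$ with $\beta>\pi/2$, and so
\begin{equation}\label{large}
A_m(x)+B_m(y)\geq\cosh(\pi m\beta/h)-1>0.
\end{equation}
Taking $(x,y)=(\sigma,\tau)$ shows that $\Lambda_m\neq0$. The same argument, applied to $u(\sigma)$ alone, shows that $\cos\pi u(\sigma)\neq0$. Finally, proportionality would imply
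\[
\big(A_m(x)+B_m(y)\big)\,G_1(0,0)=\big(A_1(x)+B_1(y)\big)\,G_m(0,0)
\]
for all odd $m$, on the whole interval $(0,h_1)$. Choose $h$ near $h_1$ with $G_1(0,0)\neq0$ and let $m\to\infty$. This contradicts \eqref{small} and \eqref{large}.
\end{proof}

\begin{lem}\label{lem:coef}
If $c>0$ and $(i,j)\neq(0,0)$, the coefficient of $x^iy^j$ in $(\sigma-x)(\tau-y)G_m(x,y)$ is not proportional to $G_m(0,0)$.
\end{lem}

The proof is given in Appendix \ref{app}.

\subsection{Transcendence results}

We can now answer Question \ref{Q2} for both families.

\begin{thm}\label{thm:Q}
Consider a reflected walk with weights satisfying \eqref{hyp}, and let $x,y\geq0$. If $\ell=\ell_0$ and $1\in\{x,y\}$, the series $Q(x,y;z)$ is algebraic. In every other case it is D-transcendental in $z$. If $p_{-1,-1}>0$, then $q_{i,j}(z)$ is D-transcendental for all $i,j\geq0$.
\end{thm}

\begin{proof}
An algebraic differential equation over $\Cb(z)$ persists under meromorphic continuation, and the substitution $z=1/(2\sigma\tau\cosh h)$ turns it into a nontrivial equation over $\Mc$. We may therefore apply Proposition \ref{prop:crit} to the continuations of our series.

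Suppose first that $x,y\neq1$. By Propositions \ref{prop:explicit} and \ref{prop:cont}, $R(x,y;z)$ is admissible, with
\[
s_m(R(x,y;z))=\nu_0\,(1-x)(1-y)\,\Lambda_mG_m(\sigma x,\tau y),
\]
where $\nu_0\in\Mc$ is nonzero and independent of $m,x,y$. In particular $s_1(R(0,0;z))\neq0$ by Lemma \ref{lem:nonv}. Proposition \ref{prop:crit} with $g=1$ shows that $R(0,0;z)$ is D-transcendental. By \eqref{dual}, so is $Q(0,0;z)$.

Next let $x,y\neq1$ and $(x,y)\neq(0,0)$. Take $f=R(x,y;z)$ and $g=1+\delta zR(0,0;z)$, so that $g=1$ or $s_1(g)\neq0$. If $Q(x,y;z)=f/g$ were D-algebraic, Proposition \ref{prop:crit} and $\Lambda_m\neq0$ would make $G_m(\sigma x,\tau y)$ proportional to $G_m(0,0)$. This contradicts Lemma \ref{lem:nonv}. For $q_{i,j}$ with $(i,j)\neq(0,0)$ we argue in the same way, taking for $f$ the coefficient of $x^iy^j$ in $R$ and using Lemma \ref{lem:coef}.

Finally, if $1\in\{x,y\}$, then $f$ is a nonzero algebraic series by \eqref{R1}. So $f/g$ is algebraic if $\delta=0$, and D-transcendental, like $g$, if $\delta\neq0$.
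\end{proof}

\begin{cor}
For the walk of \cite{ALR}, all the series $q_{i,j}(z)$ and all the series $Q(x,y;z)$ with $x,y\geq0$ are D-transcendental in $z$. The trivariate series satisfies no algebraic differential equation in $z$ over $\Cb(x,y,z)$.
\end{cor}

\begin{proof}
Here $\ell=0$, $\ell_0=1$ and $p_{-1,-1}=1$. An equation for the trivariate series would remain nontrivial at some point with $x,y>0$.
\end{proof}

\begin{thm}\label{thm:W}
Consider a singular walk with weights satisfying \eqref{hyp}. For all $x,y\geq0$ with $(x,y)\neq(0,0)$, the series $W(x,y;z)$ is D-transcendental in $z$. In particular, for each of the five singular models, the series counting walks by length is D-transcendental.
\end{thm}

\begin{proof}
For $x,y>0$, replacing $p_s$ by $p_sx^{-s_1}y^{-s_2}$ preserves \eqref{hyp}, and turns $W(x,y;z)$ into $W(1,1;z)$ and $W(x,0;z)$ into $W(1,0;z)$. By symmetry it is enough to treat these two series. The first is $R(0,0;z)$, which is covered by Theorem \ref{thm:Q}. The second is a rational multiple of $\Sigma_1(0,0)$, whose first Stokes coefficient is nonzero by Proposition \ref{prop:cont} and Lemma \ref{lem:nonv}. We conclude by Proposition \ref{prop:crit} with $g=1$.
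\end{proof}

\section{Discussion}
\label{sec:disc}

\subsection{Other boundary behavior}

The class of walks proposed in \cite{ALR} allows any small steps on the boundary. Keep the interior weights fixed. Counting loops, there are six possible steps on each axis and four at the origin, so the boundary behavior is described by a vector in $[0,\infty)^{16}$.

\begin{prop}\label{prop:generic}
Fix interior weights satisfying \eqref{hyp}, and fix $x,y\geq0$. For all boundary weights outside a countable union of proper algebraic subsets, and hence for Lebesgue-almost all of them, $Q(x,y;z)$ is D-transcendental in $z$.
\end{prop}

\begin{proof}
The coefficients of $f(z)=Q(x,y;z)$ are polynomials in the boundary weights. For a given $n$, the monomials of degree at most $n$ in $z,f,f',\ldots,f^{(n)}$ are linearly dependent exactly when all maximal minors of their matrix of coefficients vanish. This defines an algebraic set. By Theorem \ref{thm:Q} it does not contain the reflected walks with $\ell\neq\ell_0$, so it is proper.
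\end{proof}

\subsection{What remains open}

Proposition \ref{prop:generic} does not identify the exceptional boundary weights, and we do not have a classification for every boundary behavior. In general the compensation coefficients do not telescope as they do in \eqref{Sigma}, so Lemma \ref{lem:split} would have to be extended to basic hypergeometric series. For reflected walks with $p_{-1,-1}=0$, we have not treated the individual series $q_{i,j}(z)$ other than $q_{0,0}(z)$. Finally, the dominant singularity $\rho\approx0.345$ found in \cite{ALR} is, by Lemma \ref{lem:dual}, a zero of the continuation of $1+zW(1,1;z)$. Our results do not decide whether this number is algebraic.

\appendix

\section{Remaining proofs}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem:PL}]
By induction and symmetry, it suffices to show that $F=0$ whenever $F\in\Ac_+$ and $F=O(h^{-d}E)$ as $h\downarrow0$. After multiplication by a power of $h$, we may assume that $F$ is bounded for small $h$ with $|\arg h-\pi/2|\leq2\pi/3$. In the variable $\zeta=(i/h)^{3/4}$, the function $F$ is then bounded and holomorphic on a half-plane $\operatorname{Re}\zeta\geq\zeta_0$. On the ray $\arg\zeta=3\pi/8$ it is $O(\exp(-\epsilon|\zeta|^{4/3}))$ for some $\epsilon>0$.

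For any $C>0$, the function $Fe^{C(\zeta-\zeta_0)}$ is bounded on this ray and on the boundary line. The ray cuts the half-plane into two sectors of opening less than $\pi$, so the function is bounded in both by the Phragm\'en--Lindel\"of principle. A second application, to the half-plane, bounds it by $\sup|F|$. Letting $C\to\infty$ gives $F=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
Write
\[
A_m(x)=\sum_kA_{m,k}x^k,\qquad B_m(y)=\sum_kB_{m,k}y^k,\qquad \frac{(\sigma-x)(\tau-y)}{K(x,y)}=\sum_{i,j}C_{i,j}x^iy^j,
\]
with $C_{i,j}=0$ if an index is negative. Proportionality would mean that for some $\theta\in\Mc$ and all odd $m$,
\begin{equation}\label{relation}
\sum_{k\geq0}\big(C_{i-k,j}A_{m,k}+C_{i,j-k}B_{m,k}\big)=\theta\,(A_{m,0}+B_{m,0}).
\end{equation}

We claim that for small $h>0$ the sequences $m\mapsto A_{m,k}$ and $m\mapsto B_{m,k}$, $k\geq0$, are linearly independent, except that $A_{m,k}=B_{m,k}$ when $a=b$. In Case II this holds because $A_{m,k}$ is asymptotic to a positive multiple of $m^ke^{\pi m\max(|u(\sigma)|,|u(\tau)|)}$.

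In Case I, $A_{m,k}$ is a combination of $e^{\pm i\pi mu(0)}$ with polynomial coefficients of degree exactly $k$ in $m$. If $u(0)=0$, it is a polynomial of degree $2k$ instead. The same holds for $B_{m,k}$ with $v(0)$. It is therefore enough to compare the frequencies $\pm u(0),\pm v(0)$ modulo $\Zb$. Since $c>0$, \eqref{parI0} gives $|\operatorname{Re}u(0)|+|\operatorname{Re}v(0)|<1$ for small $h$. Hence $u(0)\pm v(0)$ is an integer only if it is zero, which by \eqref{parI} means $a=b$. Likewise $2u(0)$ is a nonzero integer only if $u(0)=\pm1/2$. This means $(t+2)D=(2a+tb)^2$, which has finitely many solutions $t$ because $c>0$. The same applies to $v(0)$, and the claim follows.

Thus \eqref{relation} forces $C_{i-k,j}+C_{i,j-k}=0$ for all $k\geq1$. Now
\[
\frac1{K(x,y)}=\sum_{n\geq0}\frac{(txy)^n}{(x^2+y^2+ax+by+c)^{n+1}},
\]
so $C_{i,j}$ is a polynomial in $t$ of degree at most $\min(i,j)$. The coefficient of $t^n$ in $C_{n,n}$ is $\sigma\tau/c^{n+1}>0$. In $C_{n,n+1}$ it is $-\sigma(c+(n+1)\tau b)/c^{n+2}<0$, and in $C_{n+1,n}$ it is negative by symmetry. If $i<j$, take $k=j-i$: then $C_{2i-j,j}+C_{i,i}$ has degree exactly $i$ and is not zero. The case $i>j$ is symmetric. If $i=j\geq1$, take $k=1$: then $C_{i-1,i}+C_{i,i-1}$ has a negative leading coefficient. In each case we reach a contradiction.
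\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} I.J.B.F. Adan, J.S.H. van Leeuwaarden and K. Raschel. The compensation approach for walks with small steps in the quarter plane. \emph{Combin. Probab. Comput.} 22 (2013), 161--183. arXiv:1101.0804.

\bibitem{AWZ} I.J.B.F. Adan, J. Wessels and W.H.M. Zijm. A compensation approach for two-dimensional Markov processes. \emph{Adv. in Appl. Probab.} 25 (1993), 783--817.

\bibitem{BC} S. Bettin and J.B. Conrey. Period functions and cotangent sums. \emph{Algebra Number Theory} 7 (2013), 215--242.

\bibitem{Bo} P. Bonnet. Walks in the quadrant with interacting boundaries: genus zero case. arXiv:2603.07827 (2026).

\bibitem{Bor} M. Borinsky. Generating asymptotics for factorially divergent sequences. arXiv:1603.01236 (2016).

\bibitem{BDR} A. Bostan, L. Di Vizio and K. Raschel. Singular walks in the quarter plane and Bernoulli numbers. arXiv:2504.13542 (2025).

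\bibitem{BMM} M. Bousquet-M\'elou and M. Mishna. Walks with small steps in the quarter plane. \emph{Contemp. Math.} 520 (2010), 1--39.

\bibitem{D} T. Dreyfus. Differential algebraic generating functions of weighted walks in the quarter plane. \emph{S\'em. Lothar. Combin.} 87B (2023), Article 10.

\bibitem{DH} T. Dreyfus and C. Hardouin. Length derivative of the generating series of walks confined in the quarter plane. arXiv:1902.10558 (2019).

\bibitem{DHRS} T. Dreyfus, C. Hardouin, J. Roques and M.F. Singer. Walks in the quarter plane: genus zero case. \emph{J. Combin. Theory Ser. A} 174 (2020), 105251.

\bibitem{Ec} J. \'Ecalle. \emph{Les fonctions r\'esurgentes}, I--III. Publ. Math. d'Orsay, 1981--1985.

\bibitem{HRT} V.H. Hoang, K. Raschel and P. Tarrago. Harmonic functions for singular quadrant walks. \emph{Indag. Math.} 34 (2023), 936--972.

\bibitem{Li} D.V. Lindley. The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.} 48 (1952), 277--289.

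\bibitem{MM} S. Melczer and M. Mishna. Singularity analysis via the iterated kernel method. \emph{Combin. Probab. Comput.} 23 (2014), 861--888.

\bibitem{MR} M. Mishna and A. Rechnitzer. Two non-holonomic lattice walks in the quarter plane. \emph{Theoret. Comput. Sci.} 410 (2009), 3616--3630.

\bibitem{Wi} S. Wigert. Sur la s\'erie de Lambert et son application \`a la th\'eorie des nombres. \emph{Acta Math.} 41 (1916), 197--218.

\end{thebibliography}

\end{document}
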